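\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,title]{appendix}
\usepackage[font=small,labelfont=bf]{caption}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{axiominner}{Axiom}
\newenvironment{ax}[2]
  {\renewcommand\theaxiominner{#1}\begin{axiominner}[#2]}
  {\end{axiominner}}
\newcommand{\ev}[1]{{\succcurlyeq_*^{(#1)}}}

\title{A Short Proof of Menu-Contingent and\\ Setting-Contingent Utilitarianism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peitler and Schlag obtain two relative utilitarian rules by letting social
preferences depend on context. We prove both of their characterizations with
one short argument. It measures social utility against a unanimously worst and
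a unanimously best alternative, and it needs neither Harsanyi's aggregation
theorem nor neutrality. It also lowers the required number of alternatives for
$n$ individuals from $2n+4$ to $2n+3$. This bound is best possible for every
$n\geq5$.
\end{abstract}

\section{Introduction}

Why should a social planner rescale everybody's utility to the unit interval
and then add up? Peitler and Schlag (2026) give an answer that stays close to
Arrow (1963). Their planner is rational, benevolent and impartial, and
disregards an alternative whenever it extends nobody's range of utilities. If
ranges are taken over the menu, the result is \textit{menu-contingent
utilitarianism}. If they are taken over all possible alternatives, it is
\textit{setting-contingent utilitarianism}.

Their proof starts from the theorem of Harsanyi (1955), by which social utility
is a weighted sum of individual utilities. To show that the weights are equal,
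it introduces a \textit{polar} alternative for each individual, best for her
and worst for the rest. Exchanging two individuals also exchanges their polar
alternatives. Anonymity therefore has to be combined with a form of neutrality,
which must first be derived from the axioms.

This work can be avoided by choosing reference points that stay in place when
individuals are exchanged. Suppose that one alternative is worst for everybody
and another is best for everybody, and give them utilities 0 and 1, for the
planner as well as for the individuals. Take two individuals and an alternative
with pay-offs $(0.8,0.2)$. By anonymity, it has the same social utility as one
with pay-offs $(0.2,0.8)$. A coin flip between the two is worth $0.5$ to each
individual, and so is a coin flip between the worst and the best alternative.
Hence the social utility of $(0.8,0.2)$ is $0.5$. We show that this calculation
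works for any number of individuals, and that the two reference points can
always be supplied.

\subsection{Literature}

The closest work is Peitler and Schlag (2026). The axioms and the two
characterizations are theirs, and theirs is the only earlier proof that we know
of. We borrow two of its devices. They insert a unanimously best alternative in
order to free up other alternatives, and they verify the representation on
three alternatives at a time. We insert a unanimously worst alternative as well
and use the pair as the planner's scale.

Relative utilitarianism was characterized from other axioms by Dhillon and
Mertens (1999), Karni (1998), Segal (2000), and B\"orgers and Choo (2017). The
invariance property behind our proof is essentially the \textit{independence of
inessential expansions} of Sprumont (2013, 2019). Deriving a ranking of
normalized utility vectors from such a property is not new; see Sprumont (2019)
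and Kurata and Nakamura (2025). These two papers can draw on an infinite supply
of outcomes, whereas here room has to be found within a fixed finite set.

More generally, the passage from alternatives to utility vectors is standard in
the theory of social welfare functionals (d'Aspremont and Gevers, 1977), and
Mongin (1994) treats Harsanyi's theorem in that framework. A lottery that puts
each individual in each position with equal probability goes back to Harsanyi
(1953). We draw on these ideas but use none of the results.

\section{Axiomatization}

We work in the model of Peitler and Schlag (2026). Let $N=\{1,\dots,n\}$ be the
individuals and $A$ a finite set of alternatives. Write $\triangle B$ for the
lotteries over $B\subseteq A$ and $[a]$ for the lottery that yields $a$ for
sure. A \textit{profile} $R$ lists a von Neumann-Morgenstern (vNM) preference
$\succcurlyeq_i^R$ on $\triangle A$ for each individual. All profiles are
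allowed. A \textit{menu} is a non-empty set $S\subseteq A$. An
\textit{aggregation rule} specifies, for every menu $S$ and profile $R$, a
binary relation $\ev{S,R}$ on $\triangle S$, the planner's \textit{evaluation}.
Two relations, or two profiles, \textit{agree on} $B$ if their restrictions to
$\triangle B$ coincide.

The only outside result we need is the expected utility theorem (von Neumann
and Morgenstern, 1947). A relation on the lotteries over a finite set is a vNM
preference if and only if it is represented by the expectation of a function on
that set, and this function is unique up to a positive affine transformation.

Each axiom below is imposed for all menus and profiles. The first three are
common to both theorems.

\begin{ax}{RA}{Rationality}
$\ev{S,R}$ is a vNM preference.
\end{ax}

\begin{ax}{SP}{Strong Pareto}
If all individuals weakly prefer $x\in\triangle S$ to $y\in\triangle S$, then
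so does $\ev{S,R}$, and strictly so if some individual's preference is strict.
\end{ax}

\begin{ax}{AN}{Anonymity}
Permuting the individuals' preferences in $R$ leaves $\ev{S,R}$ unchanged.
\end{ax}

The next two are Arrow's restrictions on information.

\begin{ax}{IIA}{Independence of Irrelevant Alternatives}
$\ev{S,R}=\ev{S,R'}$ whenever $R$ and $R'$ agree on $S$.
\end{ax}

\begin{ax}{MI}{Menu Independence}
$\ev{S,R}$ and $\ev{T,R}$ agree on $T$ for every menu $T\subseteq S$.
\end{ax}

Peitler and Schlag weaken these by means of \textit{comparability}. An
alternative $a\notin T$ is comparable relative to $T$ if each individual is
indifferent between $[a]$ and some lottery over $T$, which may depend on the
individual. This says that each individual's utility of $a$ lies between her
lowest and her highest utility on $T$. So every member of $S\setminus T$ is
comparable relative to $T$ exactly when $T$ spans $S$ in the following sense.

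\begin{definition}
$T\subseteq S$ \textit{spans} $S$ under $R$ if, for each individual, $T$
contains a best and a worst alternative of $S$.
\end{definition}

In these terms their two weaker axioms read as follows.

\begin{ax}{MICA}{Menu Independence of Comparable Alternatives}
$\ev{S,R}$ and $\ev{T,R}$ agree on $T$ whenever $T$ spans $S$ under $R$.
\end{ax}

\begin{ax}{IICA}{Independence of Irrelevant Comparable Alternatives}
$\ev{S,R}=\ev{S,R'}$ whenever $R$ and $R'$ agree on a set $T\supseteq S$ that
spans $A$ under both profiles.
\end{ax}

Let $u_i^{B,R}$ be the function on $B$ that represents $i$'s preference on
$\triangle B$ and has minimum 0 and maximum 1. If $i$ is totally indifferent on
$B$, let it be identically 0. The following are Theorems 1 and 2 of Peitler and
Schlag (2026), with $2n+3$ in place of their $2n+4$.

\begin{theorem}[Menu-Contingent Utilitarianism]\label{thm:menu}
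Suppose $|A|\geq2n+3$. Then RA, SP, AN, IIA and MICA hold if and only if every
evaluation $\ev{S,R}$ is represented by $\sum_{i\in N}u_i^{S,R}$.
\end{theorem}

\begin{theorem}[Setting-Contingent Utilitarianism]\label{thm:setting}
Suppose $|A|\geq2n+3$. Then RA, SP, AN, IICA and MI hold if and only if every
evaluation $\ev{S,R}$ is represented by $\sum_{i\in N}u_i^{A,R}$.
\end{theorem}

Section \ref{sec:sketch} illustrates the argument, and Appendix \ref{app:proof}
gives it in full. Peitler and Schlag's counterexamples concern $|A|\leq2n$. In
Appendix \ref{app:sharp} we give one just below the new bound.

\begin{proposition}\label{prop:sharp}
If $n\geq5$ and $|A|=2n+2$, then in each theorem the axioms are satisfied by a
rule that does not have the stated representation.
\end{proposition}

\subsection{Discussion}

The earlier proof consists of Harsanyi's theorem, a proposition on polar
alternatives (in one version for each theorem), a chain of six changes of menu
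or profile, a three-case argument for the sign of the common weight, and a
separate treatment of menus with two elements. Here Harsanyi's theorem, the
polar alternatives and the case distinctions on weights and menu size all
disappear. No weights are ever introduced, so there is nothing to prove about
their existence, equality or sign. The chain shrinks to overwriting the
pay-offs of two alternatives. Since the work is done on the full menu $A$,
where the two rules coincide, it serves both theorems at once. Like the two
original theorems, ours concern finite $A$. We do not revisit the authors'
extension to infinite sets.

\section{Sketch of Proof}\label{sec:sketch}

Arrange the normalized utilities in a matrix with a row for each individual and
a column for each alternative. Under either set of axioms, we may overwrite
columns without affecting the planner's evaluation of the others, provided that
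the others contain a 0 and a 1 in every row.

Suppose first that there is a column $z$ of zeros and a column $t$ of ones. We
call them \textit{anchors}, and we give them social utilities 0 and 1. All other
columns can now be overwritten at will. Hence the social utility of an
alternative depends only on its own column and, by AN, not on the order of the
entries. To find the value of a column, write its cyclic shifts next to it, as
in Figure \ref{fig:shift}.

\begin{figure}[h]
\centering
$\begin{array}{c|cc|ccc}
    & z & t & a & a' & a''\\ \hline
i=1 & 0 & 1 & .9 & .1 & .2\\
i=2 & 0 & 1 & .2 & .9 & .1\\
i=3 & 0 & 1 & .1 & .2 & .9
\end{array}$
\caption{Two anchors and the cyclic shifts of a column.}
\label{fig:shift}
\end{figure}

The uniform lottery over $a$, $a'$ and $a''$ has the same social utility as
$a$. It gives everybody $0.4$, as does the lottery $0.4[t]+0.6[z]$. By SP, the
social utility of $a$ is $0.4$, the mean of its column.

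Now take any matrix. At most $2n$ columns are needed to keep a 0 and a 1 in
every row, so we can overwrite two others with anchors. The planner therefore
ranks the untouched columns by their sums. Varying the position of the anchors
covers all columns.

\section{Conclusion}

Both characterizations follow from a single fact. Once an alternative that is
worst for all and one that is best for all are present, a rational, benevolent
and impartial planner must value each pay-off vector at its mean. The
independence axioms serve to bring these two alternatives in and to make the
remaining ones irrelevant, and $2n+3$ alternatives leave enough room to do so.

\begin{appendices}
\section{}\label{app:proof}

Here we prove Theorems \ref{thm:menu} and \ref{thm:setting}. For the three
lemmas, assume $|A|\geq2n+3$ and the axioms of either theorem.

Fix a non-empty $I\subseteq N$, let $m=|I|$, and consider the profiles in which
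exactly the members of $I$ are not totally indifferent on $A$. Through
$u_i=u_i^{A,R}$, these correspond one-to-one to the \textit{pay-off matrices},
that is, the maps $u:A\to[0,1]^I$ in which every row $u_i$ takes both values 0
and 1. We call $u(a)$ the column of $a$, and write $\succcurlyeq_u$ for the
evaluation of the full menu $A$ at the profile given by $u$.

\begin{lemma}\label{lem:overwrite}
Let every row of $u$ take both values 0 and 1 on $T\subseteq A$. If $u'$ is
obtained by overwriting columns outside $T$ with vectors in $[0,1]^I$, then
$\succcurlyeq_u$ and $\succcurlyeq_{u'}$ agree on $T$.
\end{lemma}

\begin{proof}
The two profiles agree on $T$, and $T$ spans $A$ under both. By IIA or IICA,
they yield the same evaluation of the menu $T$. By MICA or MI, this evaluation
agrees on $T$ with both $\succcurlyeq_u$ and $\succcurlyeq_{u'}$.
\end{proof}

\begin{lemma}\label{lem:anchor}
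If $u(z)=(0,\dots,0)$ and $u(t)=(1,\dots,1)$ for some $z,t\in A$, then
$\sum_{i\in I}u_i$ represents $\succcurlyeq_u$.
\end{lemma}

\begin{proof}
Keep these two columns fixed and let the others vary freely in $[0,1]^I$. By RA
and SP, each $\succcurlyeq_u$ has a unique vNM representation $W_u$ with
$W_u(z)=0$ and $W_u(t)=1$. Let $a\notin\{z,t\}$. By Lemma \ref{lem:overwrite}
with $T=\{z,t,a\}$, the number $W_u(a)$ depends only on the column of $a$, say
$W_u(a)=f_a(u(a))$. Alternatives with equal columns are socially indifferent by
SP, so all $f_a$ are the same function $f$. Permuting the rows leaves the
columns of $z$ and $t$ unchanged and, by AN, leaves $W_u$ unchanged. So $f$ is
symmetric.

Let $v\in[0,1]^I$ have mean $\bar v$. As $|A|\geq m+2$, we can assign the $m$
cyclic shifts of $v$ to $m$ alternatives other than $z$ and $t$. The uniform
lottery over them has social utility $f(v)$, and the lottery
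$\bar v[t]+(1-\bar v)[z]$ has social utility $\bar v$. Both give each member of
$I$ utility $\bar v$, so $f(v)=\bar v$ by SP. Thus
$W_u=\frac1m\sum_{i\in I}u_i$.
\end{proof}

\begin{lemma}\label{lem:all}
For every pay-off matrix $u$, the sum $U=\sum_{i\in I}u_i$ represents
$\succcurlyeq_u$.
\end{lemma}

\begin{proof}
Let $W$ be a vNM representation of $\succcurlyeq_u$. Choose sets $L$ and $H$,
of at most $n$ alternatives each, such that every row has a 0 in $L$ and a 1 in
$H$. Fix $b\in L$. Fix $c\in A$ with $U(c)\neq U(b)$, or $c=b$ if $U$ is
constant.

Let $a\in A$. As $|A|\geq2n+3$, we can pick $t$ outside
$T_1=L\cup H\cup\{a,c\}$ and then $z$ outside $T_2=L\cup\{t,a,c\}$. Overwrite
column $t$ with ones, and then column $z$ with zeros. Lemma \ref{lem:overwrite}
applies to the first change with $T_1$ and to the second with $T_2$. Both sets
contain $a$, $b$ and $c$, so neither the columns of these alternatives nor the
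evaluation of lotteries over them has changed. By Lemma \ref{lem:anchor}, $U$
represents $\succcurlyeq_u$ on $\triangle\{a,b,c\}$. Hence, for some
$\alpha>0$,
\[
W(a)-W(b)=\alpha\,\bigl(U(a)-U(b)\bigr),\qquad
W(c)-W(b)=\alpha\,\bigl(U(c)-U(b)\bigr).
\]
If $U$ is constant, the first equation shows that $W$ is constant. Otherwise
the second shows that $\alpha$ does not depend on $a$, and then the first shows
that $W$ is a positive affine transformation of $U$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:menu} and \ref{thm:setting}]
Assume the axioms of either theorem. Then $\sum_{i\in N}u_i^{A,R}$ represents
$\ev{A,R}$ for every $R$. This follows from SP if everybody is totally
indifferent, and from Lemma \ref{lem:all} otherwise. For Theorem
\ref{thm:setting}, MI carries the representation over to every menu. For
Theorem \ref{thm:menu}, take any $(S,R)$ and any $s\in S$. Let $R'$ agree with
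$R$ on $S$ and make everybody indifferent between $s$ and each alternative
outside $S$. Then $S$ spans $A$ under $R'$. By IIA and MICA, $\ev{S,R}$ agrees
on $S$ with $\ev{A,R'}$, and on $S$ we have $u_i^{A,R'}=u_i^{S,R}$.

Conversely, both rules add up vNM representations of the individual preferences
on $\triangle S$ and treat individuals alike, so they satisfy RA, SP and AN.
The first satisfies IIA, since $u_i^{S,R}$ depends only on $i$'s preference on
$\triangle S$. The second satisfies MI, since $u_i^{A,R}$ does not depend on
the menu. Finally, if $T$ spans $B$ under $R$, then $u_i^{B,R}=u_i^{T,R}$ on
$T$. With $B=S$ this gives MICA for the first rule. With $B=A$, applied to both
$R$ and $R'$, it gives IICA for the second.
\end{proof}

\section{}\label{app:sharp}

Here we prove Proposition \ref{prop:sharp}, which is not needed for the
theorems. As in Peitler and Schlag's counterexamples, we alter the rule at one
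profile and its permutations.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Choose unit vectors $w_1,\dots,w_n\in\mathbb{R}^2$ that sum to zero, no two of
them equal or opposite. For odd $n$, take the vertices of a regular $n$-gon.
For even $n$, take those of a regular triangle and of a regular $(n-3)$-gon,
rotating the latter to avoid finitely many bad angles. The conditions
$\sum_id_i=0$ and $\sum_id_iw_i=0$ are three linear equations, so they have a
solution $d\in\mathbb{R}^n\setminus\{0\}$. Scale it so that all $|d_i|<1$. Then
$\delta=\sum_id_i^2$ satisfies $0<\delta<n$.

Write $A=B\cup\{e,g\}$ with $B=\{h_1,\dots,h_n,l_1,\dots,l_n\}$, and define a
profile $\hat R$ by
\[
u_i(h_j)=\frac{1+w_i\cdot w_j}{2},\quad
u_i(l_j)=\frac{1-w_i\cdot w_j}{2},\quad
u_i(e)=\frac{3+d_i}{4},\quad
u_i(g)=\frac{3-d_i}{4}.
\]
Row $i$ has its only 1 at $h_i$ and its only 0 at $l_i$. So under any
permutation of $\hat R$, a proper subset that spans $A$ contains $B$ and omits
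$e$ or $g$. Let $U=\sum_iu_i$ and $V=\sum_i(1+d_i)u_i$. Both equal $n/2$ on
$B$, while
\[
U(e)=U(g)=\frac{3n}{4},\qquad
V(e)=\frac{3n+\delta}{4}\;>\;V(g)=\frac{3n-\delta}{4}\;>\;\frac n2.
\]
Thus $U$ and $V$ represent different preferences on $\triangle A$, but these
agree on $B\cup\{e\}$ and on $B\cup\{g\}$. Hence they agree on every proper
subset that spans $A$.

At each permutation $R$ of $\hat R$, including $\hat R$ itself, replace $U$ by
this fixed function $V$. For the menu-contingent rule do so on the menu $A$
only, and for the setting-contingent rule do so on all menus. RA and AN are
preserved, and so is SP because the weights $1+d_i$ are positive.

The first rule still satisfies IIA, which has no content on the menu $A$. It
satisfies MICA because $U$ and $V$ agree as preferences on proper spanning
subsets. The second rule still satisfies MI. In IICA, the case $T=A$ forces
$R=R'$. If $T\neq A$, then $S$ lies in a proper subset that spans $A$ under
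both profiles, so neither of the two evaluations has been altered.
\end{proof}
\end{appendices}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}%
\setlength{\itemsep}{0pt}}
\item Arrow, K. J. (1963). \textit{Social choice and individual values}
(2nd ed.). Wiley.
\item B\"orgers, T., \& Choo, Y.-M. (2017). Revealed relative utilitarianism.
CESifo Working Paper 6613.
\item d'Aspremont, C., \& Gevers, L. (1977). Equity and the informational basis
of collective choice. \textit{Review of Economic Studies}, 44, 199--209.
\item Dhillon, A., \& Mertens, J.-F. (1999). Relative utilitarianism.
\textit{Econometrica}, 67, 471--498.
\item Harsanyi, J. C. (1953). Cardinal utility in welfare economics and in the
theory of risk-taking. \textit{Journal of Political Economy}, 61, 434--435.
\item Harsanyi, J. C. (1955). Cardinal welfare, individualistic ethics, and
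interpersonal comparisons of utility. \textit{Journal of Political Economy},
63, 309--321.
\item Karni, E. (1998). Impartiality: Definition and representation.
\textit{Econometrica}, 66, 1405--1415.
\item Kurata, L., \& Nakamura, K. (2025). Collective decisions under
uncertainty: Efficiency, ex-ante fairness, and normalization. arXiv:2505.03232.
\item Mongin, P. (1994). Harsanyi's aggregation theorem: Multi-profile version
and unsettled questions. \textit{Social Choice and Welfare}, 11, 331--354.
\item Peitler, P., \& Schlag, K. H. (2026). Putting context into preference
aggregation. arXiv:2609.19888 (manuscript dated April 2024).
\item Segal, U. (2000). Let's agree that all dictatorships are equally bad.
\textit{Journal of Political Economy}, 108, 569--589.
\item Sprumont, Y. (2013). On relative egalitarianism. \textit{Social Choice
and Welfare}, 40, 1015--1032.
\item Sprumont, Y. (2019). Relative utilitarianism under uncertainty.
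\textit{Social Choice and Welfare}, 53, 621--639.
\item von Neumann, J., \& Morgenstern, O. (1947). \textit{Theory of games and
economic behavior} (2nd ed.). Princeton University Press.
\end{list}

\end{document}
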